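\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}
\newcommand{\jm}{\mathbf{r}}
\newcommand{\cR}{\mathcal{R}}

\title{Galois distinction for products of ladder representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{1}

\begin{abstract}
For a quadratic extension $E/F$ of $p$-adic fields, we determine which irreducible products of ladder representations of $\GL_n(E)$ are distinguished by $\GL_n(F)$. Gurevich, Ma and Mitra did this for mutually unlinked factors, and we remove that hypothesis. We also treat products in which one factor is an arbitrary irreducible representation $\pi$. If $\sigma$ is distinguished and both $\sigma\times\sigma$ and $\sigma\times\pi$ are irreducible, then $\sigma\times\pi$ is distinguished exactly when $\pi$ is. We give a corresponding criterion for many $\sigma$ that are not distinguished, including all such essentially square-integrable representations and characters.
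\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a finite extension $F$ of $\mathbb Q_p$ and a quadratic extension $E/F$ with Galois involution $\tau$. A smooth complex representation of $\GL_n(E)$ is \emph{distinguished} if it carries a non-zero $\GL_n(F)$-invariant linear form. For irreducible $\pi$ put $\pi^*=(\pi^\vee)^\tau$. By a theorem of Flicker \cite{F}, an irreducible distinguished representation is conjugate self-dual, that is, $\pi\cong\pi^*$.

Normalized parabolic induction, written $\times$, produces distinguished representations in two ways. A product of distinguished representations is distinguished, and so is $\pi\times\pi^*$ for every irreducible $\pi$. This paper concerns the converse: when an irreducible product is distinguished, must this be accounted for by these two constructions?

\subsection{Earlier work}

\subsubsection{}
Matringe classified the distinguished representations that are generic \cite{M1} or unitarizable \cite{M2}. Gurevich \cite{G} treated standard modules and the ladder representations of Lapid and M\'inguez \cite{LM1}. Let $\chi$ be a character of $E^\times$ extending the quadratic character of $F^\times$ attached to $E/F$. Gurevich proved that for a conjugate self-dual proper ladder representation $\lambda$, exactly one of $\lambda$ and $\chi\lambda$ is distinguished, and he determined which one. For extensions to inner forms see \cite{M3,MOY}.

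\subsubsection{}
Generic, unitarizable and ladder representations are all irreducible products of proper ladder representations. The closest result to ours is that of Gurevich, Ma and Mitra \cite[Proposition 7.3]{GMM}. They proved the converse above for such a product provided that the factors are \emph{mutually unlinked}, meaning that no segment of one factor is linked to a segment of another. This condition is sufficient for the product to be irreducible, but it is not necessary \cite{LM2}.

They used their result to disprove the following assertion \cite[Conjecture 1.2]{GMM}.
\begin{itemize}
\item[(J)] If $\pi\cong\pi^*$ is supported on one cuspidal line, then $\pi$ or $\chi\pi$ is distinguished.
\end{itemize}
They also showed that (J) is equivalent to a statement on base change from unitary groups \cite[Conjecture 1.4, Proposition 5.2]{GMM}. For symplectic periods, products of ladders were studied in \cite{MOS}.

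\subsection{Main results}

\subsubsection{}
Our first result covers all irreducible products of ladder representations.

\begin{theorem}[Theorem \ref{main}]\label{main_int}
Let $\lambda_1,\dots,\lambda_k$ be proper ladder representations such that $\pi=\lambda_1\times\dots\times\lambda_k$ is irreducible. Then $\pi$ is distinguished if and only if there is an involution $w$ of $\{1,\dots,k\}$ such that $\lambda_{w(i)}\cong\lambda_i^*$ for all $i$, and $\lambda_i$ is distinguished whenever $w(i)=i$.
\end{theorem}

Together with \cite{G}, this classifies the distinguished members of the class in terms of distinguished cuspidal representations. It also identifies all counterexamples to (J) in the class (Corollary \ref{cor_J}).

\subsubsection{}
The next result involves no ladders. An irreducible representation $\sigma$ is \emph{square-irreducible} if $\sigma\times\sigma$ is irreducible. Every irreducible product of ladder representations has this property.

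\begin{theorem}[Theorem \ref{cancel}]\label{cancel_int}
Let $\sigma$ be square-irreducible and distinguished, and let $\pi$ be any representation such that $\sigma\times\pi$ is irreducible. Then $\sigma\times\pi$ is distinguished if and only if $\pi$ is distinguished.
\end{theorem}

\subsubsection{}
We can keep $\pi$ arbitrary also for many $\sigma$ that are not distinguished. Let $\cR$ be the Grothendieck ring of the groups $\GL_n(E)$, $n\ge0$. Call a proper ladder representation a \emph{ribbon} if its segments are pairwise disjoint. Essentially square-integrable representations and characters are ribbons.

\begin{theorem}[Theorem \ref{arb}]\label{arb_int}
Let $\sigma$ be square-irreducible, and let $\pi$ be any representation such that $\sigma\times\pi$ is irreducible. Assume one of the following:
\begin{enumerate}
\item[(a)] $\sigma$ is distinguished;
\item[(b)] $\sigma\not\cong\sigma^*$ and the class of $\sigma$ is prime in $\cR$;
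\item[(c)] $\sigma$ is a ribbon.
\end{enumerate}
Then $\sigma\times\pi$ is distinguished if and only if either $\sigma$ and $\pi$ are both distinguished, or $\pi\cong\sigma^*\times\pi'$ with $\pi'$ distinguished.
\end{theorem}

The class of a proper ladder representation is prime (Lemma \ref{prime}). So for a proper ladder $\sigma$, Theorems \ref{main_int} and \ref{arb_int} give this equivalence in every case but one: $\sigma$ is conjugate self-dual, not distinguished and not a ribbon, and $\pi$ is not a product of ladders. We have not settled that case, nor the converse for products of arbitrary imprimitive representations.

\subsubsection{}
Theorem \ref{cancel_int} is proved by comparing the supports of two invariant forms on $\sigma\times\pi\times\sigma$. It reduces Theorem \ref{main_int} to a product of distinct conjugate self-dual ladders, none of them distinguished.

As in \cite{GMM}, we then use the geometric lemma and the Jacquet modules computed by Kret and Lapid \cite{KL}, though we only need a maximal parabolic subgroup. If the product is distinguished, then a ribbon attached to one factor, its rim, occurs in a quotient of a Jacquet module of the product of the other factors. An argument with intertwining operators excludes this for an extremal choice of the factor.

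Our tools for square-irreducible representations, including the use of pole orders, are due to Kang, Kashiwara, Kim and Oh \cite{KKKO1,KKKO2}. We use them in the $p$-adic form given by Lapid and M\'inguez \cite{LM3}.

\subsection{Structure of the paper}
Notation is fixed in \S\ref{s_not}, and \S\ref{s_irr} and \S\ref{s_dist} collect the results that we quote. Theorem \ref{cancel_int} is proved in \S\ref{s_cancel}, Theorem \ref{main_int} in \S\ref{s_ladder}, and Theorem \ref{arb_int} in \S\ref{s_arb}.

\section{General notation}\label{s_not}

\subsubsection{}
Put $G_n=\GL_n(E)$, $H_n=\GL_n(F)$ and $\nu=|\det|_E$. Representations of products of the groups $G_n$ are smooth and of finite length. A representation of $G_n$ has \emph{degree} $n$. The trivial representation of $G_0$ counts as irreducible and distinguished.

We write $P_{(n_1,\dots,n_r)}$ for the block upper triangular parabolic subgroup, $\delta_P$ for the modulus character of $P$, and $\jm_{(n_1,n_2)}$, or just $\jm$, for the normalized Jacquet functor along $P_{(n_1,n_2)}$. If $A\otimes B$ is an irreducible subquotient of some $\jm(\pi)$, we call $A$ a \emph{left part} and $B$ a \emph{right part} of $\pi$. The cuspidal support $\supp\pi$ of an irreducible $\pi$ is taken with multiplicities. The class of $\pi$ in $\cR$ is $[\pi]$.

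\subsubsection{}\label{theta}
Let $\theta(g)=w_n\,{}^t\tau(g)^{-1}w_n$, where $w_n$ is the antidiagonal permutation matrix. By \cite{GK}, $\pi\circ\theta\cong\pi^*$ for irreducible $\pi$. Composition with $\theta$ reverses the order of the factors in products and in Jacquet modules. In particular, $A\otimes B$ is an irreducible subquotient of $\jm(\pi)$ if and only if $B^*\otimes A^*$ is one of $\jm(\pi^*)$. Combining $\theta$ with the contragredient gives, for irreducible $\pi,A,B$,
\begin{equation}\label{switch}
\pi\hookrightarrow A\times B\iff B\times A\twoheadrightarrow\pi .
\end{equation}

\section{Preliminaries on irreducible representations}\label{s_irr}

\subsection{Ladder representations}

\subsubsection{}
Let $\rho$ be an irreducible unitary cuspidal representation, and let $a\le b$ be real numbers with $b-a\in\mathbb Z$. The segment $[a,b]=[a,b]_\rho$ is the set $\{\nu^a\rho,\nu^{a+1}\rho,\dots,\nu^b\rho\}$. It determines $\rho$, $a$ and $b$. We write $L([a,b])$ for the irreducible quotient of $\nu^a\rho\times\dots\times\nu^b\rho$, and $L(\mathfrak m)$ for the Langlands quotient attached to a multi-set $\mathfrak m$ of segments. Empty segments $[a,a-1]$ are discarded. The ring $\cR$ is the polynomial ring over $\mathbb Z$ in the classes $[L([a,b]_\rho)]$ \cite{Z}. In particular, the factors of an irreducible product may be permuted.

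\begin{definition}
A ladder representation is a representation
\begin{equation}\label{ladder}
\lambda=L([a_1,b_1]_\rho,\dots,[a_t,b_t]_\rho),\qquad a_1>\dots>a_t,\quad b_1>\dots>b_t,
\end{equation}
with $t\ge1$ non-empty segments and all $a_i$ congruent modulo $\mathbb Z$. It is proper if $a_{i-1}\le b_i+1$ for $2\le i\le t$. It is a ribbon if $a_{i-1}=b_i+1$ for $2\le i\le t$.
\end{definition}

Every ladder representation is a product of proper ones \cite{LM1}. The representation \eqref{ladder} is conjugate self-dual if and only if
\begin{equation}\label{selfdual}
\rho\cong\rho^*\quad\text{and}\quad a_i=-b_{t+1-i}\ \text{ for all }i.
\end{equation}

\subsubsection{}
By \cite[Theorem 2.1]{KL}, the Jacquet modules $\jm(\lambda)$ are semisimple. Their irreducible summands, each occurring once, are
\begin{equation}\label{KL}
L([c_1,b_1],\dots,[c_t,b_t])\otimes L([a_1,c_1-1],\dots,[a_t,c_t-1]),
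\end{equation}
where $c_1>\dots>c_t$ and $c_i\in\{a_i,a_i+1,\dots,b_i+1\}$. We call such a sequence $(c_i)$ a \emph{cut} of $\lambda$.

\subsubsection{}
For Speh representations the next lemma goes back to Tadi\'c \cite{Ta}. The general case follows easily from the determinantal formula of \cite{LM1}.

\begin{lemma}\label{prime}
The class of a proper ladder representation is prime in $\cR$. Hence an irreducible product of proper ladder representations determines its factors up to order.
\end{lemma}

\begin{proof}
By \cite[Theorem 1]{LM1}, $[\lambda]=\det(x_{ij})$. Here $x_{ij}$ is the indeterminate $[L([a_i,b_j])]$ if $a_i\le b_j$, it is $1$ if $a_i=b_j+1$, and it is $0$ otherwise. The indeterminates in this matrix are distinct, and each row has at most one entry $1$. So there is no cancellation in the expansion of the determinant. The entries with $i\ge j$ are indeterminates, and $x_{i,i+1}\neq0$ by properness. Hence all $x_{ii}$ and all $x_{i+1,i}$ occur in $[\lambda]$.

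Suppose that $[\lambda]=fg$. Since $[\lambda]$ has degree one in the indeterminates of any given row, exactly one of $f,g$ involves that row. The same holds for columns. The occurrence of $x_{ii}$ and $x_{i+1,i}$ shows that row $i$, column $i$ and row $i+1$ belong to the same factor. Therefore one of $f,g$ is an integer. It is $\pm1$ because $x_{11}\cdots x_{tt}$ has coefficient $1$.
\end{proof}

\subsection{Square-irreducible representations}

\subsubsection{}
The first part of the following lemma is \cite[Corollary 2.2]{LM3}, the $p$-adic version of \cite[Lemma 3.1]{KKKO1}. The second part follows by applying $\theta$.

\begin{lemma}\label{three}
Let $X\subset A\times B$ and $Y\subset B\times C$ be subrepresentations.
\begin{enumerate}
\item If $X\times C\subset A\times Y$, there is a subrepresentation $B'\subset B$ with $X\subset A\times B'$ and $B'\times C\subset Y$.
\item If $A\times Y\subset X\times C$, there is a subrepresentation $B'\subset B$ with $Y\subset B'\times C$ and $A\times B'\subset X$.
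\end{enumerate}
\end{lemma}

Applying this to an image and a kernel gives the following.

\begin{corollary}\label{nonzero}
Let $B$ be irreducible. If $f\colon U\to A\times B$ and $g\colon B\times C\to W$ are non-zero, then $(1_A\times g)(f\times1_C)\ne0$. If $f\colon U\to B\times C$ and $g\colon A\times B\to W$ are non-zero, then $(g\times1_C)(1_A\times f)\neq0$.
\end{corollary}

\subsubsection{}
For non-zero $A$ and $B$, let $M_{A,B}(s)\colon\nu^sA\times B\to B\times\nu^sA$ be the standard intertwining operator. Let $o(A,B)$ be the order of its pole at $s=0$, and let $R_{A,B}\colon A\times B\to B\times A$ be its leading coefficient, which is non-zero.

\begin{proposition}[{\cite[\S2]{LM3}, \cite[\S3]{LM4}}]\label{sq}
Let $\sigma$ be square-irreducible and $\pi$ irreducible.
\begin{enumerate}
\item $R_{\sigma,\sigma}$ is a scalar.
\item The image of $R_{\sigma,\pi}$ is the unique irreducible subrepresentation of $\pi\times\sigma$ and the unique irreducible quotient of $\sigma\times\pi$. It occurs once in a composition series of either product.
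\item The following are equivalent: $\sigma\times\pi$ is irreducible; $R_{\sigma,\pi}$ is an isomorphism; $\sigma\times\pi\cong\pi\times\sigma$.
\end{enumerate}
\end{proposition}

\subsubsection{}\label{sq_cons}
By (2), every non-zero map $\sigma\times\pi\to\pi\times\sigma$ has irreducible image, and the space of all such maps is one-dimensional.

By (3), if $\pi_1\times\dots\times\pi_k$ and all $\sigma\times\pi_i$ are irreducible, then so is $\sigma\times\pi_1\times\dots\times\pi_k$. In particular, $\sigma\times\pi\times\sigma$ is irreducible whenever $\sigma\times\pi$ is. Adding one factor at a time, we also see that an irreducible product of square-irreducible representations is square-irreducible. Ladder representations are square-irreducible \cite{LM2,LM3}.

\section{Preliminaries on distinction}\label{s_dist}

\subsubsection{}
If $\pi$ is an irreducible representation of $G_n$, then $\Hom_{H_n}(\pi,\mathbb C)$ has dimension at most one, and it vanishes unless $\pi\cong\pi^*$ \cite[Propositions 11 and 12]{F}. The representation $\pi\times\pi^*$ is distinguished; see \cite[Theorem 2.8]{BD} and \cite[Proposition 2.3]{G}.

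\subsubsection{The closed orbit}
For $i=1,2$, let $\ell_i$ be an $H_{n_i}$-invariant form on a representation $\pi_i$ of $G_{n_i}$. Put $n=n_1+n_2$ and $P=P_{(n_1,n_2)}$. The restriction of $\delta_P^{1/2}$ to $P\cap H_n$ is $\delta_{P\cap H_n}$. Hence
\[
(\ell_1\cdot\ell_2)(f)=\int_{(P\cap H_n)\backslash H_n}(\ell_1\otimes\ell_2)(f(h))\,dh
\]
is an $H_n$-invariant form on $\pi_1\times\pi_2$ \cite[Proposition 26]{F1}.

Let $\bar U$ be the unipotent radical of the opposite parabolic subgroup, and let $\Omega\subset\bar U$ be a compact open subgroup. Given $v_i\in\pi_i$, let $f_{v_1,v_2,\Omega}\in\pi_1\times\pi_2$ be the function supported on $P\Omega$ with value $v_1\otimes v_2$ on $\Omega$. Factorization in $P\bar U$ is unique, so $P\Omega\cap H_n=(P\cap H_n)(\Omega\cap H_n)$. Thus, for a suitable Haar measure on $\bar U\cap H_n$,
\begin{equation}\label{test}
(\ell_1\cdot\ell_2)(f_{v_1,v_2,\Omega})=\vol(\Omega\cap H_n)\,\ell_1(v_1)\,\ell_2(v_2).
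\end{equation}
In particular, a product of distinguished representations is distinguished.

\subsubsection{The geometric lemma}\label{geom}
We use the following case of \cite[Proposition 20]{JLR} and of \cite[Lemma 2.1]{G} and its proof. The restriction of $\pi_1\times\pi_2$ to $H_n$ has a filtration whose graded pieces are indexed by the integers $0\le c\le\min(n_1,n_2)$. The invariant forms on the piece of index $c$ correspond to the linear forms on
\[
\jm_{(n_1-c,c)}(\pi_1)\otimes\jm_{(c,n_2-c)}(\pi_2)
\]
that are invariant under all $(h,g,\tau(g),h')$ with $h\in H_{n_1-c}$, $g\in G_c$ and $h'\in H_{n_2-c}$. The piece of index $0$ is the quotient of $\pi_1\times\pi_2$ by the functions that vanish on $PH_n$.

\section{Cancellation of a distinguished factor}\label{s_cancel}

\begin{theorem}\label{cancel}
Let $\sigma$ be square-irreducible and distinguished, and suppose that $\sigma\times\pi$ is irreducible. Then $\sigma\times\pi$ is distinguished if and only if $\pi$ is distinguished.
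\end{theorem}

\begin{proof}
The `if' part follows from \eqref{test}. Conversely, suppose that $\sigma\times\pi\cong\pi\times\sigma$ is distinguished. Let $a$ and $b$ be the degrees of $\sigma$ and $\pi$, and put $m=a+b$ and $n=2a+b$. Choose non-zero invariant forms $\ell$ on $\sigma$, $\ell'$ on $\sigma\times\pi$, and $\ell''$ on $\pi\times\sigma$. Then $\ell'\cdot\ell$ and $\ell\cdot\ell''$ are non-zero invariant forms on $\sigma\times\pi\times\sigma$. This representation is irreducible by \S\ref{sq_cons}, so the two forms are proportional.

Let $\phi\in\sigma\times\pi$ vanish on $P_{(a,b)}H_m$. We show that $\ell'(\phi)=0$. Write the support of $\phi$ as $P_{(a,b)}S$, where $S\subset G_m$ is compact and disjoint from $P_{(a,b)}H_m$. Choose $v\in\sigma$ with $\ell(v)\neq0$, and let $f=f_{\phi,v,\Omega}\in(\sigma\times\pi)\times\sigma$. Viewed as a function on $G_n$ with values in $\sigma\otimes\pi\otimes\sigma$, it is supported on
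\[
P_{(a,b,a)}\,\diag(S,1_a)\,\Omega .
\]

Let $W$ be the span of the first $a$ basis vectors. An element $g\in G_n$ lies in $P_{(a,m)}H_n$ if and only if $g^{-1}W$ is $\tau$-stable. The same condition describes $P_{(a,b)}H_m$ inside $G_m$. Hence $P_{(a,m)}H_n$ is closed and does not meet the compact set $\diag(S,1_a)$. For $\Omega$ small enough it does not meet $\diag(S,1_a)\Omega$ either. Since $P_{(a,b,a)}\subset P_{(a,m)}$, the function $f$ then vanishes on $P_{(a,m)}H_n$, and so $(\ell\cdot\ell'')(f)=0$. By proportionality $(\ell'\cdot\ell)(f)=0$, and \eqref{test} gives $\ell'(\phi)=0$.

Thus $\ell'$ factors through the piece of index $0$ in \S\ref{geom}. It follows that $\sigma\otimes\pi$ has a non-zero $H_a\times H_b$-invariant form. In particular $\pi$ is distinguished.
\end{proof}

\section{Distinction for products of ladders}\label{s_ladder}

\subsection{The rim of a proper ladder}

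\begin{definition}
Let $\lambda$ be a proper ladder representation, written as in \eqref{ladder}, and put $a_0=b_1+1$. The rim of $\lambda$ is the ribbon
\[
C(\lambda)=L([a_1,a_0-1],[a_2,a_1-1],\dots,[a_t,a_{t-1}-1]).
\]
\end{definition}

Note that $C(\lambda)=\lambda$ if $\lambda$ is a ribbon.

\begin{lemma}\label{rim}
Let $\lambda$ be a conjugate self-dual proper ladder representation. Let $A\otimes K$ be an irreducible summand of $\jm(\lambda)$ such that $A\cong A^*$ and $K$ has positive degree. Then $K\hookrightarrow K'\times C(\lambda)$ for some irreducible $K'$. In particular, $K=\lambda$ if $\lambda$ is a ribbon.
\end{lemma}

\begin{proof}
Let $(c_i)$ be the cut that gives $A\otimes K$, and put $J=\{i: c_i=a_i\}$. We first show that
\begin{equation}\label{jump}
c_i\ge a_{i-1}\quad\text{for } i\notin J.
\end{equation}
If $c_i=b_i+1$, this follows from properness, or from the definition of $a_0$ when $i=1$. Otherwise $[c_i,b_i]$ is a segment of $A$, and so is $[-b_i,-c_i]$. Then $-c_i$ is one of $b_1,\dots,b_t$, so $c_i$ is one of $a_1,\dots,a_t$ by \eqref{selfdual}. Since $c_i>a_i$, we obtain \eqref{jump}.

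Let $i\in J$. If $i<t$, then $c_{i+1}<c_i=a_i$, so $i+1\in J$ by \eqref{jump}. Moreover, $[-b_i,-a_i]=[a_{t+1-i},b_{t+1-i}]$ is a segment of $A$, so $t+1-i\in J$. Thus if $J$ were non-empty it would contain $t$, then $1$, and then every index. In that case $K$ would have degree zero.

So $J$ is empty, and \eqref{jump} shows that $(a_0,\dots,a_{t-1})$ is a cut of the ladder representation $K=L([a_1,c_1-1],\dots,[a_t,c_t-1])$. The corresponding summand of $\jm(K)$ has the form $K'\otimes C(\lambda)$. Frobenius reciprocity gives the embedding. The last assertion follows by comparing degrees.
\end{proof}

\begin{proposition}\label{embed}
Let $\lambda$ be a conjugate self-dual proper ladder representation that is not distinguished. Let $\pi$ be irreducible, and suppose that $\pi\times\lambda$ is distinguished.
\begin{enumerate}
\item There is an irreducible $Y$ with $\pi\hookrightarrow Y\times C(\lambda)$.
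\item If $\lambda$ is a ribbon, there is a surjection $\jm(\pi)\to\Theta\otimes\lambda$ with $\Theta$ distinguished.
\end{enumerate}
\end{proposition}

\begin{proof}
By \S\ref{geom} and the semisimplicity of $\jm(\lambda)$, there are an index $c$, an irreducible summand $B\otimes A$ of $\jm(\lambda)$ with $B$ of degree $c$, and a non-zero form on $\jm(\pi)\otimes B\otimes A$ with the invariance stated there. Then $A$ is distinguished, so $A\cong A^*$. Also $c>0$, since $\lambda$ is not distinguished. Put $K=B^*$. By \S\ref{theta}, $A\otimes K$ is a summand of a Jacquet module of $\lambda$, so Lemma \ref{rim} applies to $K$.

Let $m$ be the degree of $\pi$. Fixing a suitable vector of $A$ in the form, we get a non-zero map $\jm_{(m-c,c)}(\pi)\to K$ that is $G_c$-equivariant and $H_{m-c}$-invariant. It factors through the maximal $K$-isotypic quotient of $\jm_{(m-c,c)}(\pi)$. That quotient has the form $\Theta\otimes K$ for a representation $\Theta$ of $G_{m-c}$ \cite[Chapitre 2, Lemme III.4]{MVW}. Hence $\Theta$ is distinguished. This proves (2).

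If $Y_0$ is an irreducible quotient of $\Theta$, then $\pi\hookrightarrow Y_0\times K\hookrightarrow Y_0\times K'\times C(\lambda)$. So (1) holds for some irreducible subquotient $Y$ of $Y_0\times K'$.
\end{proof}

\subsection{Ribbons in the Jacquet module of a product}

The next proposition passes from an embedding of a product to a condition on one of its factors.

\begin{proposition}\label{single}
Let $C$ be a ribbon and let $\eta$ be a cuspidal right part of $C$ of positive degree. Suppose that $\pi=\pi_1\times\dots\times\pi_k$ is irreducible and that $\pi\hookrightarrow Y\times C$ with $Y$ irreducible. Then for some $i$ there is an irreducible representation $I$, with $\eta\in\supp I$, that is both a left part of $C$ and a right part of $\pi_i$.
\end{proposition}

\subsubsection{}
We first set up some notation. Let $d$ be the degree of $\eta$. For a representation $A$ of $G_n$, let $D(A)$ be the largest direct summand of $\jm_{(n-d,d)}(A)$ all of whose irreducible subquotients have second factor $\eta$. Put $D(A)=0$ if $n<d$. The functor $D$ is exact. Since $\eta$ is cuspidal, the geometric lemma of \cite{BZ} gives a natural exact sequence
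\begin{equation}\label{leibniz}
0\longrightarrow D(A)\times B\xrightarrow{\ \alpha_{A,B}\ }D(A\times B)\xrightarrow{\ \beta_{A,B}\ }A\times D(B)\longrightarrow0 .
\end{equation}
In the outer terms the group $G_d$ takes no part in the induction.

These maps are compatible with induction in stages. Up to positive constants, which depend on Haar measures and which we suppress,
\begin{align}
\alpha_{A_1,A_2\times A_3}&=\alpha_{A_1\times A_2,A_3}\circ(\alpha_{A_1,A_2}\times1),\label{aa}\\
\beta_{A_1,A_2\times A_3}\circ\alpha_{A_1\times A_2,A_3}&=(1\times\alpha_{A_2,A_3})\circ(\beta_{A_1,A_2}\times1),\label{ab}\\
\beta_{A_1\times A_2,A_3}&=(1\times\beta_{A_2,A_3})\circ\beta_{A_1,A_2\times A_3}.\label{bb}
\end{align}

To check this, recall the construction. Let $A_j$ have degree $n_j$, and put $n=\sum n_j$ and $Q=P_{(n-d,d)}$. The filtration of $D(A_1\times\dots\times A_r)$ by supports has $j$-th graded piece $A_1\times\dots\times D(A_j)\times\dots\times A_r$. The identification sends the class of $f$ to the function
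\[
m\mapsto\delta_Q^{-1/2}(m)\int_{U_j}\overline{f(y_jum)}\,du,\qquad m\in G_{n-d}\times G_d .
\]
Here $y_j$ is the permutation matrix that moves the last $d$ basis vectors to the end of the $j$-th block and keeps the others in order. The unipotent group $U_j$ consists of the block of size $(n_{j+1}+\dots+n_r)\times d$ directly above $G_d$. The bar denotes the projection $A_j\to D(A_j)$. For $r=3$, Fubini's theorem shows that both ways of bracketing the product give this same formula. For $j=1,2,3$ this is \eqref{aa}, \eqref{ab} and \eqref{bb} respectively.

\subsubsection{}
The cuspidal support of $C$ has no repetitions. So \eqref{KL} gives $D(C)=C'\otimes\eta$, where $C'$ is irreducible and $\eta\notin\supp C'$. For an intertwining map $T\colon C\times A\to A\times C$, Schur's lemma allows us to define $T^\eta\colon C'\times A\to A\times C'$ by
\[
T^\eta\otimes1_\eta=\beta_{A,C}\circ D(T)\circ\alpha_{C,A}.
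\]

\begin{lemma}\label{mult}
Let $T_j\colon C\times A_j\to A_j\times C$ for $j=1,2$, and put $T=(1_{A_1}\times T_2)(T_1\times1_{A_2})$. Then
$T^\eta=(1_{A_1}\times T_2^\eta)(T_1^\eta\times1_{A_2})$.
In particular, $T^\eta\ne0$ if $T_1^\eta\ne0$ and $T_2^\eta\ne0$.
\end{lemma}

\begin{proof}
By \eqref{aa}, \eqref{bb} and the naturality of $\alpha$ and $\beta$,
\[
T^\eta\otimes1_\eta=\bigl(1\times\beta_{A_2,C}D(T_2)\bigr)\circ\beta_{A_1,C\times A_2}\circ\alpha_{A_1\times C,A_2}\circ\bigl(D(T_1)\alpha_{C,A_1}\times1\bigr).
\]
By \eqref{ab}, the composite of the two middle maps is $(1\times\alpha_{C,A_2})(\beta_{A_1,C}\times1)$. This gives the formula. The last assertion follows from Corollary \ref{nonzero}, because $C'$ is irreducible.
\end{proof}

\subsubsection{}
\begin{proof}[Proof of Proposition \ref{single}]
We begin with the whole product.

\begin{claim}\label{claim1}
$T^\eta=0$ for every intertwining map $T\colon C\times\pi\to\pi\times C$.
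\end{claim}

Let $\iota\colon\pi\to Y\times C$ be the embedding. By \eqref{switch} there is a surjection $p\colon C\times Y\to\pi$. The map $T_0=(p\times1_C)(1_C\times\iota)$ is non-zero by Corollary \ref{nonzero}. Since $C$ is square-irreducible, $T_0$ spans the space of all $T$, by \S\ref{sq_cons}. By naturality, $T_0^\eta\otimes1_\eta$ factors through $\beta_{C\times Y,C}\circ\alpha_{C,Y\times C}$. This composite vanishes by \eqref{aa} and \eqref{leibniz}, which proves the claim.

Apply Claim \ref{claim1} to the map that moves $C$ past $\pi_1,\dots,\pi_k$ in turn by means of the operators $R_{C,\pi_i}$. By Lemma \ref{mult} and induction, there is an index $i$ such that $R=R_{C,\pi_i}$ satisfies $R^\eta=0$.

\begin{claim}\label{claim2}
There is a non-zero intertwining map $C\times Z\to\pi_i\times C'$ with $Z$ irreducible.
\end{claim}

Under Frobenius reciprocity, $\beta_{\pi_i,C}\circ D(R)$ corresponds to the composite of $R$ with the embedding $\pi_i\times C\hookrightarrow\pi_i\times C'\times\eta$. Hence it is non-zero. It vanishes on the image of $\alpha_{C,\pi_i}$ because $R^\eta=0$. By \eqref{leibniz} it therefore induces a non-zero map $C\times D(\pi_i)\to(\pi_i\times C')\otimes\eta$. The claim follows by passing to a suitable irreducible subquotient $Z\otimes\eta$ of $D(\pi_i)$.

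By Claim \ref{claim2}, $\pi_i\otimes C'$ is a quotient of a Jacquet module of $C\times Z$. The geometric lemma of \cite{BZ} then provides irreducible subquotients $I\otimes K$ of $\jm(C)$ and $Z_1\otimes Z_2$ of $\jm(Z)$, together with surjections
\[
I\times Z_1\to\pi_i\qquad\text{and}\qquad K\times Z_2\to C'.
\]
The second shows that $\eta\notin\supp K$, so $\eta\in\supp I$. The first gives $\pi_i\hookrightarrow Z_1\times I$ by \eqref{switch}, so $I$ is a right part of $\pi_i$.
\end{proof}

\subsection{The converse to the hereditary property}

\subsubsection{}
\begin{proposition}\label{aniso}
Let $\lambda_1,\dots,\lambda_k$, with $k\ge1$, be pairwise non-isomorphic conjugate self-dual proper ladder representations, none of which is distinguished. If $\lambda_1\times\dots\times\lambda_k$ is irreducible, then it is not distinguished.
\end{proposition}

\begin{proof}
To a conjugate self-dual ladder representation \eqref{ladder} attach the sequence of real numbers $(b_1,a_1,a_2,\dots,a_t)$. Since the $a_j$ decrease to $a_t=-b_1$, no such sequence is a proper initial segment of another. Reorder the factors so that the sequence of $\lambda_k$ is maximal in the lexicographic order. Let $\rho,t,a_j,b_j$ be the data of $\lambda_k$, and let $C=C(\lambda_k)$. The cut $(a_1+1,a_2,\dots,a_t)$ shows that $\eta=\nu^{a_1}\rho$ is a right part of $C$.

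Suppose that the product is distinguished. By Proposition \ref{embed}, $\lambda_1\times\dots\times\lambda_{k-1}$ embeds in $Y\times C$ for some irreducible $Y$. In particular $k>1$. By Proposition \ref{single}, there are $i<k$ and a left part $I$ of $C$ with $\eta\in\supp I$ that is a right part of $\lambda_i$. Let $\rho',t',a'_j,b'_j$ be the data of $\lambda_i$. We compare the two descriptions of $I$ given by \eqref{KL}.

Since $I$ is a left part of $C$,
\[
I=L([c_1,a_0-1]_\rho,\dots,[c_t,a_{t-1}-1]_\rho),\qquad c_1>\dots>c_t,\quad a_j\le c_j\le a_{j-1}.
\]
The condition $\eta\in\supp I$ means that $c_1=a_1$. Since $I$ is a right part of $\lambda_i$, every segment of $I$ has the form $[a'_l,e]_{\rho'}$ with $e\le b'_l$.

Apply this to the segment $[a_1,b_1]_\rho$ of $I$. We get $\rho'\cong\rho$ and an index $l$ with $a'_l=a_1$ and $b_1\le b'_l$. By maximality $b'_1\le b_1$. Hence $l=1$, $b'_1=b_1$ and $a'_1=a_1$.

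Now let $2\le j\le t$, and assume that $c_h=a_h=a'_h$ for all $h<j$. Then $c_j<c_{j-1}=a_{j-1}$, so $[c_j,a_{j-1}-1]$ is a non-empty segment of $I$. Hence $c_j=a'_l$ for some $l$, and $l\ge j$ because $c_j<a'_{j-1}$. Therefore $t'\ge j$ and
\[
a_j\le c_j\le a'_j\le a_j ,
\]
where the last inequality holds by maximality.

By induction, $a'_j=a_j$ for all $j\le t$. In particular $a'_t=-b_1=-b_1'=a'_{t'}$, so $t'=t$. By \eqref{selfdual} we conclude that $\lambda_i\cong\lambda_k$, a contradiction.
\end{proof}

\subsubsection{}
\begin{theorem}\label{main}
Let $\lambda_1,\dots,\lambda_k$ be proper ladder representations such that $\pi=\lambda_1\times\dots\times\lambda_k$ is irreducible. Then $\pi$ is distinguished if and only if there is an involution $w$ of $\{1,\dots,k\}$ such that $\lambda_{w(i)}\cong\lambda_i^*$ for all $i$, and $\lambda_i$ is distinguished whenever $w(i)=i$.
\end{theorem}

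\begin{proof}
If $w$ exists, then after reordering, $\pi$ is a product of distinguished $\lambda_i$ and of representations $\lambda_i\times\lambda_i^*$. It is distinguished by \S\ref{s_dist}.

Conversely, let $\pi$ be distinguished. Then $\pi\cong\pi^*$, so by Lemma \ref{prime} the multi-set $\{\lambda_1,\dots,\lambda_k\}$ is stable under $*$. Among the involutions $w$ with $\lambda_{w(i)}\cong\lambda_i^*$ for all $i$, choose one with the fewest fixed points. The $\lambda_i$ with $w(i)=i$ are then conjugate self-dual and pairwise non-isomorphic.

Let $\pi'$ be the product of those $\lambda_i$ with $w(i)=i$ that are not distinguished. Let $\sigma$ be the product of all the other factors. Then $\sigma$ is distinguished by the first paragraph, and it is square-irreducible by \S\ref{sq_cons}. Since $\pi\cong\sigma\times\pi'$, Theorem \ref{cancel} shows that $\pi'$ is distinguished. By Proposition \ref{aniso}, $\pi'$ is the empty product.
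\end{proof}

\subsubsection{}
We can now say exactly when (J) fails for a product of ladders. By \cite[Proposition 5.2]{GMM}, the same answer applies to its base change form.

\begin{corollary}\label{cor_J}
Let $\pi\cong\pi^*$ be an irreducible product of proper ladder representations. Let $S$ be the set of its conjugate self-dual factors of odd multiplicity.
\begin{enumerate}
\item $\pi$ is distinguished if and only if every member of $S$ is distinguished.
\item $\chi\pi$ is distinguished if and only if no member of $S$ is distinguished.
\end{enumerate}
Thus both are distinguished if and only if $S$ is empty. Neither is distinguished if and only if $S$ has both a distinguished and a non-distinguished member.
\end{corollary}

\begin{proof}
Part (1) restates Theorem \ref{main}. Since $\chi^*=\chi$, the corresponding set for $\chi\pi$ is $\chi S$. For $\lambda\in S$, exactly one of $\lambda$ and $\chi\lambda$ is distinguished \cite[Theorem 1]{G}. So (2) follows from (1).
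\end{proof}

\begin{remark}
Take $\rho=\chi$ and
\[
\lambda_1=L([1,1],[0,0],[-1,-1]),\qquad\lambda_2=L([1,2],[0,0],[-2,-1]).
\]
The representation $\lambda_1\times\lambda_2$ of $G_8$ is irreducible by the criterion of \cite{LM2}. Its factors are not mutually unlinked, and it is neither generic nor unitarizable. Its Langlands parameter has the form $\varphi\oplus(\varphi^\vee)^\tau$, so it lies in the images of both base change maps \cite[\S4]{GMM}. By \cite{G}, neither factor is distinguished. Hence $\lambda_1\times\lambda_2$ is not distinguished.
\end{remark}

\section{The case of an arbitrary second factor}\label{s_arb}

Throughout this section $\sigma$ is square-irreducible.

\subsection{Recognizing a factor from pole orders}

This subsection does not involve distinction. Its arguments are adapted from \cite{KKKO1} and \cite[\S\S3--4]{KKKO2}.

\subsubsection{}
We use the following standard properties of intertwining operators; see \cite[\S IV]{W} and \cite[Lemma 2.3]{LM3}. The operator $M_{A,B}(s)$ is functorial, and
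\[
M_{A,B\times B'}(s)=(1\times M_{A,B'}(s))(M_{A,B}(s)\times1).
\]
If $Y$ is a non-zero subquotient of $B$, then $o(A,Y)\le o(A,B)$. In case of equality, $R_{A,B}$ induces $R_{A,Y}$.

Let $A$ and $B$ be irreducible. Transport by $\theta$ gives
\begin{equation}\label{osym}
o(A,B)=o(B^*,A^*).
\end{equation}
The composite of the standard operators $\nu^sA\times B\to B\times\nu^sA\to\nu^sA\times B$ is a non-zero scalar meromorphic function. Let $\kappa(A,B)\in\mathbb Z$ be the order of its pole at $s=0$. This number depends only on $\supp A$ and $\supp B$, and it is additive in each. Comparing leading coefficients gives
\begin{equation}\label{kappa}
o(A,B)+o(B,A)\ge\kappa(A,B),
\end{equation}
with equality if and only if $R_{A,B}$ is an isomorphism.

\begin{lemma}\label{squeeze}
Suppose that $\sigma\times\pi$ is irreducible. Let $Y$ be irreducible with $\supp Y+\supp\sigma=\supp\pi$, and suppose that
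\begin{equation}\label{bounds}
o(\sigma,Y)\le o(\sigma,\pi)-o(\sigma,\sigma),\qquad o(Y,\sigma)\le o(\pi,\sigma)-o(\sigma,\sigma).
\end{equation}
Then both inequalities are equalities and $\sigma\times Y$ is irreducible.
\end{lemma}

\begin{proof}
By Proposition \ref{sq}, equality holds in \eqref{kappa} for the pairs $(\sigma,\pi)$ and $(\sigma,\sigma)$. So the right-hand sides in \eqref{bounds} add up to $\kappa(\sigma,\pi)-\kappa(\sigma,\sigma)=\kappa(\sigma,Y)$. Now apply \eqref{kappa} and Proposition \ref{sq} to $(\sigma,Y)$.
\end{proof}

\subsubsection{}
\begin{lemma}\label{image}
Let $\pi$ be irreducible, and let $\jm(\pi)\to\Theta\otimes\sigma$ be a surjection with $\Theta\ne0$. Then $o(\sigma,\Theta)=o(\sigma,\pi)-o(\sigma,\sigma)$, and the image of $R_{\sigma,\Theta}$ is isomorphic to $\pi$.
\end{lemma}

\begin{proof}
Use Frobenius reciprocity to regard $\pi$ as a subrepresentation of $\Theta\times\sigma$. By surjectivity, $\pi$ is not contained in $\Theta'\times\sigma$ for any proper subrepresentation $\Theta'\subset\Theta$. So Lemma \ref{three}(2) shows that, for a subrepresentation $X\subset\sigma\times\Theta$,
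\begin{equation}\label{minimal}
\sigma\times\pi\subset X\times\sigma\implies X=\sigma\times\Theta .
\end{equation}

Put $R=R_{\sigma,\Theta}$ and $e=o(\sigma,\Theta)+o(\sigma,\sigma)$. The operator $s^eM_{\sigma,\Theta\times\sigma}(s)$ is holomorphic at $0$. Since $R_{\sigma,\sigma}$ is a scalar, its value there is a non-zero multiple of $R\times1_\sigma$. By \eqref{minimal} with $X=\ker R$, this value does not vanish on $\sigma\times\pi$. By functoriality it follows that $o(\sigma,\pi)=e$, and that $R\times1_\sigma$ maps $\sigma\times\pi$ into $\pi\times\sigma$. Applying \eqref{minimal} with $X=R^{-1}(\pi)$, we find that the image of $R$ is $\pi$.
\end{proof}

\subsubsection{}
\begin{lemma}\label{divide}
If $\sigma\times\pi$ is irreducible and $[\sigma]$ divides $[\pi]$ in $\cR$, then $\pi\cong\sigma\times\pi'$ for some irreducible $\pi'$.
\end{lemma}

\begin{proof}
For irreducible $Y$, let $\hat Y\subset Y\times\sigma$ be the image of $R_{\sigma,Y}$. It is irreducible, and Lemma \ref{image} gives $o(\sigma,\hat Y)=o(\sigma,Y)+o(\sigma,\sigma)$. The value at $0$ of $s^{o(\sigma,\hat Y)}M_{\sigma,\sigma\times Y}(s)$ is a multiple of $1_\sigma\times R_{\sigma,Y}$, so it kills $\sigma\times\ker R_{\sigma,Y}$. Hence every composition factor $X\not\cong\hat Y$ of $\sigma\times Y$ satisfies $o(\sigma,X)<o(\sigma,\hat Y)$.

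The map $Y\mapsto\hat Y$ is injective. Indeed, suppose that $Y_1\not\cong Y_2$ and $\hat Y_1\cong\hat Y_2$. Then $\jm(\hat Y_1)$ surjects onto $(Y_1\oplus Y_2)\otimes\sigma$, and $o(\sigma,Y_1)=o(\sigma,Y_2)$. So the image of $R_{\sigma,Y_1\oplus Y_2}$ has length two, contrary to Lemma \ref{image}.

Write $[\pi]=[\sigma]\sum_{Y\in\mathcal Y}n_Y[Y]$, where $\mathcal Y$ is a finite set of irreducible representations and the $n_Y$ are non-zero integers. Since $\cR$ is a domain graded by cuspidal support, $\supp Y+\supp\sigma=\supp\pi$ for all $Y\in\mathcal Y$.

Choose $Y_0\in\mathcal Y$ with $o(\sigma,Y_0)$ maximal. By the first two paragraphs, $\hat Y_0$ does not occur in $\sigma\times Y$ for any other $Y\in\mathcal Y$. Hence $\hat Y_0\cong\pi$, and the first inequality of \eqref{bounds} holds for all $Y\in\mathcal Y$. The same argument for $\sigma^*$ and $\pi^*$, together with \eqref{osym}, gives the second inequality for all $Y\in\mathcal Y$. By Lemma \ref{squeeze}, $\sigma\times Y_0$ is irreducible. It is therefore isomorphic to $\hat Y_0\cong\pi$.
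\end{proof}

\subsection{The criterion}

\begin{theorem}\label{arb}
Let $\sigma$ be square-irreducible, and suppose that $\sigma\times\pi$ is irreducible. Assume one of the following:
\begin{enumerate}
\item[(a)] $\sigma$ is distinguished;
\item[(b)] $\sigma\not\cong\sigma^*$ and $[\sigma]$ is prime in $\cR$;
\item[(c)] $\sigma$ is a ribbon.
\end{enumerate}
Then $\sigma\times\pi$ is distinguished if and only if either $\sigma$ and $\pi$ are both distinguished, or $\pi\cong\sigma^*\times\pi'$ with $\pi'$ distinguished.
\end{theorem}

\begin{proof}
The `if' part follows from \S\ref{s_dist}. Suppose that $\sigma\times\pi$ is distinguished, so that $\sigma\times\pi\cong\sigma^*\times\pi^*$. Case (a) is Theorem \ref{cancel}.

In case (b), $[\sigma]$ and $[\sigma^*]$ are non-associate primes, so $[\sigma^*]$ divides $[\pi]$. The representation $\sigma^*\times\sigma\times\pi\cong\sigma^*\times\sigma^*\times\pi^*$ is irreducible by \S\ref{sq_cons}. Hence $\sigma^*\times\pi$ and $\sigma\times\sigma^*$ are irreducible. Lemma \ref{divide} gives $\pi\cong\sigma^*\times\pi'$. Since $\sigma\times\sigma^*$ is square-irreducible and distinguished, Theorem \ref{cancel} shows that $\pi'$ is distinguished.

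In case (c), by Lemma \ref{prime} and the previous cases, we may assume that $\sigma\cong\sigma^*$ and that $\sigma$ is not distinguished. Then $\pi\cong\pi^*$, because $\cR$ is a domain. Proposition \ref{embed} gives a surjection $\jm(\pi)\to\Theta\otimes\sigma$ with $\Theta$ distinguished. Some irreducible subquotient $Y$ of $\Theta$ is then distinguished, and so $Y\cong Y^*$. By Lemma \ref{image},
\[
o(\sigma,Y)\le o(\sigma,\Theta)=o(\sigma,\pi)-o(\sigma,\sigma).
\]
This is the first inequality of \eqref{bounds}. Since $\sigma$, $\pi$ and $Y$ are all conjugate self-dual, \eqref{osym} turns it into the second one.

By Lemma \ref{squeeze}, $o(\sigma,Y)=o(\sigma,\Theta)$ and $\sigma\times Y$ is irreducible. Thus $R_{\sigma,\Theta}$ induces the isomorphism $R_{\sigma,Y}$ on the subquotient $\sigma\times Y$. It follows that $\sigma\times Y$ is a subquotient of the image of $R_{\sigma,\Theta}$. By Lemma \ref{image} that image is $\pi$. Hence $\pi\cong\sigma\times Y\cong\sigma^*\times Y$ with $Y$ distinguished.
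\end{proof}

\begin{remark}
In the last case, the assumption that the proper ladder $\sigma$ is a ribbon enters only through Proposition \ref{embed}(2). When the segments of $\sigma$ overlap, the geometric lemma only gives a surjection $\jm(\pi)\to\Theta\otimes K$ in which $K$ may be as small as the rim of $\sigma$. This is enough when $\pi$ is a product of ladders, by \S\ref{s_ladder}. We do not know how to deduce from it that $\sigma$ is a factor of an arbitrary $\pi$.
\end{remark}

\end{document}
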